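\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}
{\large\bf PROLONGATION ALGEBRAS OF EVOLUTION SYSTEMS AND THE
COMPLETE ALGEBRA OF THE DRINFELD--SOKOLOV SYSTEM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Wahlquist--Estabrook prolongation algebra of every
quasilinear evolution system of order at least two with invertible leading
matrix is finitely generated and grows at most quadratically. If the system
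has a scaling symmetry with positive weights, the algebra has a solvable
radical, and the quotient agrees, up to finitely many dimensions, with the
positive part of a finite sum of twisted loop algebras. No integrability is
assumed. For the Drinfeld--Sokolov system the complete algebra is the direct
sum of $sp(4,\C)[\lambda]$ and the five-dimensional Heisenberg algebra.
\end{abstract}

\section{Introduction}

Most exact methods for nonlinear evolution equations start from a linear
problem with a spectral parameter. Drinfeld and Sokolov \cite{DS} showed how
to obtain equations with such linear problems from affine Kac--Moody
algebras. The method of Wahlquist and Estabrook \cite{WE}, in the algebraic
form due to Dodd and Fordy \cite{DF}, goes in the opposite direction. It
attaches to an arbitrary equation a Lie algebra given by generators and
relations. The difficulty is to identify this algebra. It has been done for
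particular equations, among them the KdV \cite{vE}, nonlinear
Schr\"odinger \cite{EGM}, Landau--Lifshitz \cite{RM,ILMT} and
Krichever--Novikov \cite{IMa} equations, and some of these computations have
been extended to higher jets \cite{IM}. Each time the main part of the answer
is an algebra of matrix functions of one parameter. An infinite-dimensional
prolongation algebra is therefore regarded as a sign of integrability
\cite{ILMT}. We know of no general theorem behind this observation. Outside
the class of evolution equations much larger algebras occur \cite{Fi}.

An example in which the algebra was left undetermined is the system
\cite{DS,SH}
\begin{equation}\label{ds}
u_t=-u_{xxx}+6uu_x+6v_x,\qquad v_t=2v_{xxx}-6uv_x .
\end{equation}
Karasu (Kalkanl{\i}) and Yurdu\c{s}en \cite{KY} used its scaling symmetry to
represent the prolongation algebra in $sl(4,\C)$. From this representation
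they recovered the Lax pair and derived B\"acklund transformations; see also
\cite{KS}. They did not decide whether the algebra itself is finite- or
infinite-dimensional.

In this work we study the prolongation algebra $P$ of every system
\begin{equation}\label{sys}
u_t=A(u,\dots,u_{n-1})\,u_n+f(u,\dots,u_{n-1}),\qquad
n\ge2,\quad \det A(0)\ne0 ,
\end{equation}
where $u\in\C^N$, $u_j=\partial_x^ju$, and $A,f$ are power series. In
Section 2 we find an explicit spanning set of $P$ and deduce that its growth
is at most quadratic. Section 3 contains the main result. For a
scale-invariant system, $P$ modulo its solvable radical coincides in all high
degrees with a sum of at most $N$ twisted loop algebras. Hence either $P$ has
a solvable ideal of finite codimension, or the system has a Lax pair with a
spectral parameter (possibly non-isospectral). In Section 4 we compute $P$
exactly for (\ref{ds}).

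We use the symbolic method, as in \cite{SW}, and the idea that resonances of
the dispersion law control integrability \cite{ZS}. The main result resembles
Mathieu's classification of simple graded Lie algebras of finite growth
\cite{Ma}. That classification does not apply directly, since $P$ is far from
simple, and we use Guillemin's theory \cite{Gu} instead.

\section{Prolongation Structure}

Following \cite{ILMT}, let $F(u)$ and $G(u,\dots,u_{n-1})$ be formal power
series with undetermined coefficients. The prolongation algebra $P$ is the
complex Lie algebra generated by these coefficients, subject to
\begin{equation}\label{zc}
D_tF-D_xG+[F,G]=0 .
\end{equation}
Solutions of (\ref{zc}) in a Lie algebra correspond to homomorphisms from $P$
to that algebra. Put $X=F(0)$, $Y=G(0)$, and write $Xz$, $Yz$ for $[X,z]$,
$[Y,z]$. For $e,e'\in\C^N$ define
\begin{equation}
c(e)=F'(0)e,\qquad s_0(e,e')=F''(0)(e,e'),\qquad
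s_{j+1}(e,e')=[c(e),X^jc(e')].
\end{equation}
Let $M$ be the $\C[X]$-module generated by the values of $c$, and $W$ the one
generated by the values of all $s_j$. The Leibniz rule gives
$[M,M]\subset W$. We denote the eigenvalues of $A(0)$ by
$\alpha_1,\dots,\alpha_N$ and set
\[
\chi(k,y)=\prod_{i=1}^N(y-\alpha_ik^n),\qquad \nu=N^2 .
\]

\step{Linear and quadratic terms.}
Suppose first that $f(0)=0$, so that $[X,Y]=0$. Let
$u_t=\omega(\partial_x)u$ be the linear part of (\ref{sys}). Substitute
$u_j=\sum_ik_i^je_i$. For a set of indices $I$, let $F_I,G_I$ be the terms
which are linear in each $e_i$, $i\in I$, and do not contain the other $e_i$.
Let $\omega_i$ act on such terms by $e_i\mapsto\omega(k_i)e_i$, and write
$k_I=\sum_Ik_i$, $\omega_I=\sum_I\omega_i$. Then (\ref{zc}) becomes
\begin{equation}\label{multi}
(\omega_I-Y)F_I-(k_I-X)G_I+
\sum_{\emptyset\ne I'\subsetneq I}[F_{I'},G_{I\setminus I'}]=R_I ,
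\end{equation}
where $R_I$ comes from the nonlinear terms of (\ref{sys}). In particular
$R_i=0$, and the coefficients of $R_{12}$ are values of $c$.

Take $I=\{1\}$ and put $k_1=X$. We see that $M$ is a quotient of $\C^N[k]$,
with $X$ acting as $k$ and $Y$ as $\omega(k)$. Next introduce the series
\[
\theta_i=(k_i-X)^{-1}F_i=\sum_{j\ge0}k_i^{-j-1}X^jc(e_i),\qquad
S_{12}=F_{12}+[F_1,\theta_2]=\sum_{j\ge0}s_j(e_1,e_2)k_2^{-j}.
\]
Since $G_i=(\omega_i-Y)\theta_i$, equation (\ref{multi}) for $I=\{1,2\}$ is
\[
(\omega_{12}-Y)S_{12}-(k_{12}-X)\bigl(G_{12}+[G_1,\theta_2]\bigr)=R_{12}.
\]
This is polynomial in $k_1$. Putting $k_2=k$ and $k_1=X-k$, we obtain
\begin{equation}\label{S}
\bigl(\omega_1(X-k)+\omega_2(k)-Y\bigr)S_{12}\equiv0\pmod M .
\end{equation}
Thus $M+W$ is stable under $Y$ and contains the coefficients of $G_1$ and
$G_{12}$.

Assume in addition that
\begin{equation}\label{pure}
\det\bigl(y-\omega(k)\bigr)=\chi(k,y).
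\end{equation}
Then $\chi(X,Y)M=0$. Multiplying (\ref{S}) by the adjugate matrix shows that,
modulo $M$, the series $S_{12}$ is killed by
$\prod_{i,j}(\alpha_i(X-k)^n+\alpha_jk^n-Y)$. A factor with
$(-1)^n\alpha_i+\alpha_j\ne0$ is invertible in $\C[X,Y]((k^{-1}))$. Every
other factor has the form $hk^{n-1}X-Y$, where $h$ is a unit of
$\C[X][[k^{-1}]]$. Adding factors of this form if necessary, we get
\begin{equation}\label{prod}
\prod_{i=1}^{\nu}\bigl(h_ik^{n-1}X-Y\bigr)S_{12}\equiv0\pmod M .
\end{equation}
Up to a unit, this equation is monic in $k^{n-1}X$, and its coefficients
contain no positive powers of $k$. Hence
$(k^{n-1}X)^iS_{12}\equiv O(k^{(n-1)(\nu-1)})$ for all $i$, and so
\begin{equation}\label{tors}
X^is_j\in M\qquad\text{for } i\ge j+\nu .
\end{equation}
For $Z=(M+W)/M$ and every polynomial $r$ with $r(0)=0$ we also have
\begin{equation}\label{sub}
Y^\nu Z\subset XZ,\qquad X^\nu Z\subset(Y-r(X))Z .
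\end{equation}
Indeed, each factor of (\ref{prod}) acts as $-Y$ on $Z/XZ$, and as $X$ times
an invertible series on $Z/(Y-r(X))Z$.

\step{The linear system.}
Now let the system be $u_t=Au_n$ with constant $A$, and let $F,G$ solve
(\ref{zc}) in any Lie algebra. Regard the components of $e_1,e_2,e_3$ as
variables, the product of two components of the same $e_i$ being zero. With
$D_xe_i=k_ie_i$ and $D_te_i=k_i^nAe_i$, the sum $u=e_1+e_2+e_3$ solves the
system. As coefficients we allow descending series of homogeneous elements of
$\C[k_2^{\pm1},k_3^{\pm1},k_{23}^{-1}]$, and polynomials in $k_1$.

Apply successively the gauge transformations
\[
F\mapsto F+[F,\theta]-D_x\theta,\qquad G\mapsto G+[G,\theta]-D_t\theta
\]
with $\theta=\theta_2$, $\theta_3$ and $(k_{23}-X)^{-1}S_{32}$. Here
$S_{32}=\sum_js_j(e_3,e_2)k_2^{-j}$, and terms quadratic in $\theta$ vanish.
The new pair $\tilde F,\tilde G$ satisfies (\ref{multi}) with $R_I=0$. We have
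$\tilde F_I=0$ for $\emptyset\ne I\subset\{2,3\}$, hence also $\tilde G_I=0$
for these $I$, and
\begin{equation}\label{cub}
\tilde F_{123}=F_{123}+[F_{13},\theta_2]+[S_{12},\theta_3]
+\sum_{i,j\ge0}k_{23}^{-i-1}k_2^{-j}\,[c(e_1),X^is_j(e_3,e_2)] .
\end{equation}
Equation (\ref{multi}) for $I=\{1,2,3\}$ now contains no commutator terms.
Putting $k_1=X-k_{23}$ in it gives $(\omega_{123}-Y)\tilde F_{123}=0$. The
leading homogeneous part of this operator has the eigenvalues
$\alpha_i(-k_{23})^n+\alpha_jk_2^n+\alpha_lk_3^n$. They are nonzero, because
$\alpha_i\ne0$ and $n\ge2$. Therefore $\tilde F_{123}=0$.

Only the last sum in (\ref{cub}) has poles at $k_{23}=0$, and its terms of a
given degree have poles of different orders. Each term must vanish. Since $W$
is stable under $X$, we conclude that
\begin{equation}\label{van}
[M,W]=0,\qquad F'''(0)=0 .
\end{equation}

The algebra $P_{\rm lin}$ of this linear system is graded by the degree of
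monomials in $u,u_1,\dots$. Its components of degrees 1 and 2 are $M$ and
$W$. The component of degree 3 vanishes by (\ref{van}) and (\ref{multi}).
Replacing $u$ by $u+\bar u$ with constant $\bar u$ gives a solution of
(\ref{zc}) in $P_{\rm lin}[[\bar u]]$, to which (\ref{van}) also applies.
Hence $F$ is quadratic. In the identity $[X^is_j,c]=0$ for this solution, the
term linear in $\bar u$ gives $[X^is_j,s_0]=0$, because the variation of
$X^is_j$ has degree 3. So $[W,W]=0$, and (\ref{multi}) gives $G_I=0$ for
$|I|\ge3$. Thus
\begin{equation}\label{lin}
P_{\rm lin}=\C X+\C Y+M+W,\qquad X^is_j=0\quad(i\ge j+\nu).
\end{equation}

\step{The general system.}
We return to (\ref{sys}), with no further assumption. Give $u_j$ the
auxiliary weight $j-n+\frac12$. Give the coefficient of a monomial of weight
$w$ the height $1-w$ in $F$, and $n-w$ in $G$. The heights lie in
$\frac12\Z_{>0}$ and define an increasing filtration of $P$.

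Consider the coefficient of a monomial of weight $w$ in (\ref{zc}). The terms
coming from $D_xG$, $[F,G]$ and $F'(u)A(0)u_n$ have height $n+1-w$. The other
terms have smaller height, since every monomial on the right of (\ref{sys}),
except those of $A(0)u_n$, has weight less than $\frac12$. The associated
graded algebra of $P$ is therefore a quotient of the algebra $P_{\rm lin}$ of
$u_t=A(0)u_n$. The spanning set in (\ref{lin}) has $O(h^2)$ members of height
at most $h$ when $e,e'$ run through a basis. We have proved the following.

\begin{theorem}
The prolongation algebra of (\ref{sys}) is spanned by
\[
X,\quad Y,\quad X^jc(e),\quad X^is_j(e,e')\qquad(j\ge0,\ 0\le i<j+N^2).
\]
It is finitely generated and has at most quadratic growth. In particular, it
contains no free Lie algebra on two generators. It is finite-dimensional if
and only if $M$ is.
\end{theorem}

The bound on growth is attained by $u_t=u_{xxx}$. For $F=X+uc$ the relations
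are $[X,Y]=0$, $Yc=X^3c$ and $[c,X^2c]=[c,[c,Xc]]=0$. They hold if $M=\C[p]$
and $[M,M]$ commutes with $M$ and is a suitable quotient of
$\Lambda^2M=(p_1-p_2)\C[\sigma,\psi]$. Here $X$ acts as $\sigma=p_1+p_2$ and
$Y$ as $\sigma\psi=p_1^3+p_2^3$. Only the monomials $\sigma^i\psi^j$ with
$i>j$ have to be factored out.

\section{Loop Algebras}

We call (\ref{sys}) {\it scale-invariant} if there are positive rational
numbers $w_i$ such that, when $u^i_j$ has weight $w_i+j$, the $i$th right side
is a homogeneous polynomial of weight $w_i+n$. System (\ref{ds}) has the
weights $2,4$. Scale invariance is assumed throughout this section. It implies
$f(0)=0$. It also implies (\ref{pure}), because $\omega(k)$ is block
triangular with diagonal part $k^nA(0)$.

Let $d$ be a common denominator of the $w_i$. Give the coefficient of a
monomial of weight $w$ the degree $d(1-w)$ in $F$, and $d(n-w)$ in $G$. This
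is a $\Z$-grading of $P$. By Theorem 1 it is bounded below and has
finite-dimensional components. In particular, $F$ and $G$ are polynomials.

A {\it twisted loop algebra} is an algebra
$\cL=\bigoplus_{j\in\Z}\g_{\bar j}\lambda^j$, where
$\g=\bigoplus\g_{\bar j}$ is a $\Z/m$-graded finite-dimensional simple Lie
algebra and $m\ge1$. We write
$\cL^{\rm ext}=\cL\rtimes\C[\lambda^{\pm m}]\lambda\partial_\lambda$.
A {\it subideal} is the last member of a finite chain which starts with the
whole algebra and in which each member is an ideal of the preceding one. We
quote four results, all over $\C$.

\begin{itemize}
\item[(A)] (Cartan, Guillemin \cite{Gu}.) Let $H_0$ be a subalgebra of finite
codimension in $J$, and put $H_{i+1}=\{z\in H_i:[z,J]\subset H_i\}$. Then the
$H_i$ have finite codimension, and $\varprojlim J/H_i$ is a linearly compact
Lie algebra with the descending chain condition on closed ideals. Every
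nonzero linearly compact Lie algebra has a maximal proper closed ideal. A
simple one is either finite-dimensional or a Cartan algebra, that is, the
algebra of all, of divergence-free, of Hamiltonian or of contact formal vector
fields.
\item[(B)] (Kreknin \cite{Kr}.) A $\Z/p$-graded Lie algebra whose component of
degree zero vanishes is solvable.
\item[(C)] (Hartley \cite{Ha}.) All abelian subideals of a Lie algebra lie in
a locally nilpotent ideal which is stable under all derivations, the Baer
radical.
\item[(D)] (Razmyslov \cite{Ra}.) For each $q$ there is a multilinear
polynomial, alternating in $q^2$ of its variables, whose values on $q\times q$
matrices are scalar and not all zero.
\end{itemize}

A Cartan algebra has no nonzero ad-nilpotent element $z$. Indeed, the algebra
is the image of a nonzero differential operator, and $(\ad z)^j$ has a nonzero
scalar symbol. Also, no simple algebra in (A) has a dense locally nilpotent
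subalgebra, since each has an open subalgebra with a finite-dimensional
quotient that is not nilpotent. In the Cartan case one takes the 2-jets of the
fields vanishing at the origin.

Let $Q=\bigoplus Q_j$ be any graded quotient of $P$. We keep the names
$X,Y,M$ for the images. Then (\ref{tors}) holds in $Q$, and (\ref{sub}) holds
for $Z=Q/M$. Let $T$ be the graded subalgebra of all elements killed by a
power of $X$. A graded subspace $J$ stable under $X$ and $Y$ is called
{\it admissible}. Its {\it rank} is the rank of $J[X^{-1}]$ over
$\C[X^{\pm1}]$. By (\ref{tors}), $Q[X^{-1}]=M[X^{-1}]$, so ranks do not exceed
$N$. Rank zero means $J\subset T$.

Put $M_J=M\cap J$ and $T_J=T\cap J$. The graded $\C[X]$-module $J/T_J$ is
torsion-free, of finite rank and bounded below, so it is finitely generated
and free. The module $M_J$ is finitely generated and has the same rank. Hence
\begin{equation}\label{fin}
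\dim J/(M_J+T_J)<\infty,\qquad \dim(M\cap T)<\infty .
\end{equation}

\step{Step 1. The kernel $K$ of the action of $T$ on $Q/T$ has a nilpotent
ideal of finite codimension.}

By Theorem 1, (\ref{tors}) and (\ref{fin}), an element of $T$ of degree $j$ is
killed by a power of $X$ with exponent $O(|j|+1)$. Let $z\in K_j$. In
\[
[z,X^lc]=\sum_i(-1)^i\binom li X^{l-i}[X^iz,c]
\]
only $i=O(|j|+1)$ contribute, and $[X^iz,c]\in T$. So $z$ commutes with
$M'=X^lM$ for some $l=O(|j|+1)$. The ring $\C[p_1,p_2]/(p_1p_2)^l$ is generated
over $\C[p_1+p_2]$ by $1,\dots,p_2^{2l-1}$. Therefore
$W=[M',M']+\sum_{i\le2l}\C[X]s_i$. By (\ref{tors}), $M'+[M',M']$ contains all
components of $Q$ beyond a degree $O(l+1)$. Thus there is a constant $C_0$
with
\[
[K_j,Q_{j'}]=0\qquad\text{for } j'\ge C_0(|j|+1).
\]
It follows that $K_{\ge j}$ is an ideal of $K$ for large $j$.

A commutator of homogeneous elements $z_1,\dots,z_m$ of this ideal is a
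combination of left-normed commutators which begin with an element of largest
degree. Suppose that $[\dots[z_1,z_2],\dots,z_m]$ is such a commutator and is
nonzero. Let $d_i=\deg z_1+\dots+\deg z_i$. For $i<m$ we have
$d_i<2C_0\deg z_{i+1}\le2C_0d_1$, and hence
$d_{i+1}>(1+\frac1{2C_0})d_i$. This bounds $m$.

\step{Step 2. For some $l$, the operators by which $X^lT$ acts on $Q/T$
generate a nilpotent associative algebra.}

Let $r$ be a polynomial with $r(0)=0\ne r'(0)$. From (\ref{sub}) and
$\chi(X,Y)M=0$ we get
\[
Y^{\nu+N}Q\subset XQ,\qquad X^\nu\chi(X,r(X))Q\subset(Y-r(X))Q .
\]
Here $\chi(X,r(X))$ is $X^N$ times a polynomial which is invertible on $T$.
The free module $Q/T$ is killed by $\chi(X,Y)$, so $X$ and $Y-r(X)$ are
injective on it. Consequently
\begin{equation}\label{subT}
Y^{\nu+N}T\subset XT,\qquad X^{\nu+N}T\subset(Y-r(X))T .
\end{equation}

The operator $\hat z$ by which $z\in T$ acts on $Q/T$ is killed by a power of
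$\ad X$. It is thus a matrix differential operator in the variable $X$. It
extends to $Q[X^{-1}]$, and to the completion $E$ of $Q/T$ with respect to
$\epsilon=X-1$. We have $E=\bigoplus E_\alpha$, where $\alpha$ runs through the
distinct $\alpha_i$ and $(Y-\alpha X^n)^NE_\alpha=0$. This comes from a graded
decomposition of $Q[X^{-1}]$.

Let $\rho(z):E_\alpha\to E_\alpha/\epsilon E_\alpha$ be a diagonal block of
$\hat z$, followed by evaluation at $X=1$. Then $\rho(Xz)=\rho(z)(1-X)$. For
$r(X)=\alpha-\alpha(1-X)^n$ this gives
\[
\rho\bigl((Y-r(X))z\bigr)=(Y-\alpha)\rho(z)-\rho(z)(Y-\alpha X^n).
\]
So $\rho$ vanishes on $(Y-r(X))^{2N}T$. By (\ref{subT}) this space contains
$X^lT$, where $l=2N(\nu+N)$. A homogeneous element of $Q[X^{-1}]$ which
vanishes at $X=1$ is zero. Hence all diagonal blocks of $\hat z$ vanish for
$z\in X^lT$.

Let $\cD_j$ be the closure of the space of all $\hat z$ of order at most $j$,
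in the $\epsilon$-adic topology on the coefficients. Then $\cD=\bigcup\cD_j$
is a Lie algebra. Modulo any power of $\epsilon$, the only eigenvalue of
$\ad Y$ on operators $E_\alpha\to E_{\alpha'}$ of order at most $j$ is
$\delta=\alpha'-\alpha$. Therefore $\cD=\bigoplus\cD^\delta$ is graded by these
differences, and $Y$ is bijective on $\cD^\delta$ for $\delta\ne0$. By
(\ref{subT}) and linear compactness, $Y^{\nu+N}\cD_j\subset X\cD_{j+1}$. We
obtain
\[
X\cD^\delta=\cD^\delta\quad(\delta\ne0),\qquad X^l\cD^0=0 .
\]
If $X^mD'=0$, then
\[
[X^mD,D']=X\sum_{i<m}(-1)^i[X^{m-1-i}D,X^iD'] .
\]
So for $\delta\ne0$, the operator $X$ is surjective on
$[\cD^\delta,\cD^{-\delta}]\subset\cD^0$, and this space must be zero. Thus
$\cN=\bigoplus_{\delta\ne0}\cD^\delta$ is a subalgebra. It contains $\hat z$
for $z\in X^lT$. We can map the group generated by the differences to some
$\Z/p$ without sending a nonzero difference to zero, so $\cN$ is solvable by
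(B).

The last nonzero derived term $\cN'$ is a graded abelian ideal. A long product
of its homogeneous elements contains $N$ factors with the same $\delta\ne0$,
and so vanishes on $E$. The spaces $(\cN')^iE$ form a finite chain of graded
submodules, and $\cN/\cN'$ acts on the factors. Induction on the derived length
shows that all sufficiently long products of elements of $\cN$ vanish on $E$.

\step{Step 3. Completion of an admissible subalgebra $J$ of positive rank.}

The images of the operators $\hat z$, $z\in X^lT_J$, on $J[X^{-1}]$ span a
$\C[X^{\pm1}]$-submodule, which is proper by Step 2. Hence $[X^lT_J,J]$ has
smaller rank than $J$. So there is a functional $\varphi\ne0$ on $J$ which
vanishes on $[X^lT_J,J]$ and satisfies $\varphi X=\varphi$ and
$\varphi Y=\alpha\varphi$ for some $\alpha$.

We claim that the form $\beta(y,y')=\varphi([y,y'])$ has finite rank. Since
$\beta(Xy,y')=\beta(y,(1-X)y')$, we have $\beta(T_J,(1-X)^lJ)=0$, and
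$(1-X)^lJ$ has finite codimension. Next, $M_J\otimes M_J$ is finitely generated
over $\C[p_1,p_2]$, where $p_i$ is $X$ acting on the $i$th factor. The form
vanishes on the images of $p_1+p_2-1$ and $Y\otimes1+1\otimes Y-\alpha$. The
quotient by these images is killed by a power of the nonzero polynomial
\[
\prod_{i,j}\bigl(\alpha_ip_1^n+\alpha_j(1-p_1)^n-\alpha\bigr),
\]
so it is finite-dimensional. The claim now follows from (\ref{fin}).

By the Jacobi identity, $H_0=\{y:\varphi(y)=0,\ \beta(y,J)=0\}$ is a
subalgebra. It has finite codimension and is stable under $X,Y$. Let
$\tilde J=\varprojlim J/H_i$ as in (A). All $H_i$ are stable under $X,Y$.
Hence $\tilde J$ is the product of its generalized weight spaces
$\tilde J_\gamma$, $\gamma\in\C^2$. Call $\gamma$ a {\it root} if
$\tilde J_\gamma\ne0$ and its $X$-eigenvalue is nonzero. Roots exist, because
$\varphi$ extends to $\tilde J$.

If $J'\subset J$ is admissible and has the same rank as $J$, then $X$ is
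locally nilpotent on $J/J'$. Therefore
\begin{equation}\label{dense}
\text{the closure of the image of $J'$ contains all root spaces.}
\end{equation}
Taking $J'=M_J$ shows that every root has the form
$\gamma=(\kappa,\alpha\kappa^n)$, with $\alpha$ one of the $\alpha_i$, and
that $(Y-\alpha X^n)^N\tilde J_\gamma=0$. Since $n\ge2$, a line parallel to a
root contains at most $nN+1$ weights. So root vectors are ad-nilpotent.

We note one consequence.
\begin{equation}\label{ln}
\text{If $J$ is locally nilpotent, some derived term of $J$ has smaller rank.}
\end{equation}
Otherwise, by (\ref{dense}) and the chain condition, the closed derived series
of $\tilde J$ would stop at a nonzero term. By (A) this term would have a
simple quotient, with a dense locally nilpotent subalgebra.

\step{Step 4. Let $J$ be an admissible subideal of $Q$ of positive rank.
Suppose that all its nonzero admissible subideals are non-abelian and have the
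same rank as $J$. Then an admissible ideal $U$ of $J$ maps onto a
finite-dimensional simple algebra $\g$, the kernel is stable under $X,Y$, and
neither $X$ nor $Y$ is nilpotent on $\g$.}

The root spaces generate a closed subalgebra $B$ of $\tilde J$. It is an ideal,
since it is stable under the remaining weight spaces. Let $C$ be its
centralizer. We first show that $X^{2N^2}M_J$ maps into $B+C$.

Let $\tilde M_0$ be the zero weight space of the closure of the image of
$M_J$; all other weights of this closure are roots. For a root
$\gamma=(\kappa,\alpha\kappa^n)$ consider the bracket
$\tilde M_0\otimes\tilde J_\gamma\to\tilde J_\gamma$. Let $p_i,y_i$ denote
$X,Y$ on the $i$th factor. The bracket vanishes on the images of
\[
\chi(p_1,y_1),\qquad (y_2-\alpha p_2^n)^N,\qquad
\bigl(y_1+y_2-\alpha(p_1+p_2)^n\bigr)^N .
\]
The ideal generated by these polynomials contains the $2N$th power of
\[
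\chi\bigl(p_1,\alpha(p_1+p_2)^n-\alpha p_2^n\bigr)=p_1^N\,h(p_1,p_2),
\qquad h(0,\kappa)\ne0 .
\]
Modulo an open invariant subspace, the bracket factors through
finite-dimensional quotients of the two factors, where $h$ is invertible. Thus
$X^{2N^2}\tilde M_0\subset C$, as required.

Let $U$ be the ideal of $J$ generated by $X^{2N^2}M_J$. By (\ref{dense}) it
maps onto a dense subalgebra of $\bar B=(B+C)/C$. By hypothesis the same holds
for $[U,U]$, so $[\bar B,\bar B]$ is dense in $\bar B$. Moreover
$\bar B\ne0$. Otherwise $U$ would map into $C$, and all root spaces would be
central in $C$. Then $[C,C]$ would have no root components, contrary to
(\ref{dense}) for $[U,U]$. By (A) there is a simple quotient
$\pi:\bar B\to\g$.

The space $\pi(X\ker\pi)$ is a closed ideal of $\g$. Let $z$ be a commutator of
$z_1,\dots,z_m\in\ker\pi$. Then $\pi X^iz=0$ for $i<m$, while $\pi X^mz$ is
$m!$ times the same commutator of the $\pi Xz_i$. For a continuous functional
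$\psi\ne0$ on $\g$, some $\psi\pi X^m$ is a combination of the $\psi\pi X^i$
with $i<m$. So $\psi$ kills all $m$-fold commutators in $\pi(X\ker\pi)$, and
this ideal cannot be $\g$. Hence $\ker\pi$ is stable under $X$, and likewise
under $Y$.

Some root vector has a nonzero image in $\g$. This image is ad-nilpotent, so
$\g$ is finite-dimensional and $\pi(U)=\g$. The eigenvalues $\kappa$ and
$\alpha\kappa^n$ of $X$ and $Y$ on it are nonzero.

\step{Step 5. In Step 4, $U$ coincides in high degrees with a twisted loop
algebra $\cL$. The inclusion $U\subset\cL$ extends to a graded homomorphism
$Q\to\cL^{\rm ext}$, which sends $X$, $Y$ and all components of high degree
into $\cL$.}

Send a homogeneous $y\in U$ to $\lambda^{\deg y}\pi(y)$. The kernel is an
admissible ideal of $U$ of smaller rank, so it is zero. Thus
$U\subset\g[\lambda^{\pm1}]$, and $\pi$ is evaluation at $\lambda=1$. The
subalgebra $\pi(U_{>0})$ contains $X^j\g$ for large $j$. It therefore contains
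the images of all root spaces, and equals $\g$.

By Burnside's theorem, ${\rm End}\,\g$ is spanned by products of the operators
$\ad\pi(y)$ with homogeneous $y\in U_{>0}$. Take the polynomial $\Phi$ of (D)
for $q=\dim\g$, and substitute suitable products of the $\ad y$. We find that
multiplication by some $\lambda^{m'}$, $m'>0$, is a polynomial without constant
term in the $\ad y$, $y\in U$. Hence $\pi(U_j)\subset\pi(U_{j+m'})$, and the
sequence $\pi(U_j)$ is eventually periodic. Let $m$ be its least eventual
period and $\g_{\bar j}$ its limiting values.

Summation over the alternating variables gives
\[
\sum_i\Phi(\dots,\Theta x_i,\dots)=q\,({\rm tr}\,\Theta)\,
\Phi(\dots,x_i,\dots).
\]
Take $\Theta=\ad y\,\ad y'$ with $y\in U_i$, $y'\in U_j$. If the Killing form
of $\pi(y)$ and $\pi(y')$ is nonzero, then $\lambda^{m'+i+j}U\subset U$, so $m$
divides $i+j$. Thus $\g_{\bar i}$ pairs only with $\g_{-\bar i}$. Since the
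Killing form is nondegenerate, the sum $\g=\sum\g_{\bar j}$ is direct. This
defines $\cL\supset U$, with $\cL_j=U_j$ for large $j$.

Since $U$ is a subideal, some term $U^i$ of its lower central series satisfies
$[Q,U^i]\subset U$. This term contains $\lambda^{im'}U$, hence all $\cL_j$ of
high degree. Let $z\in Q$ be homogeneous. The map $y\mapsto\pi([z,y])$ is a
1-cocycle on $\cL_{\ge j}$ for large $j$. It vanishes on commutators of
elements of $\ker\pi$. After increasing $j$, it therefore factors through
\[
\cL_{\ge j}/(\lambda^m-1)^2\cL_{\ge j}\cong\g[\epsilon]/(\epsilon^2).
\]
Such a cocycle is inner on $\g$, and scalar on $\epsilon\g$ by Schur's lemma.
By homogeneity, $z$ acts in high degrees as a unique operator
$\lambda^{\deg z}(\ad\xi+\eta\lambda\partial_\lambda)$, with $\xi\in\g$ and
$\eta\in\C$. This operator maps $\cL$ into $\cL$ in high degrees, so it belongs
to $\cL^{\rm ext}$. This defines the homomorphism.

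We have $\eta=0$ for $X$ and $Y$, since they preserve $\ker\pi$. The
vector-field part is thus a homomorphism which kills $X$. By Theorem 1 it kills
all components of high degree.

\step{Step 6. The radical.}

Factor out of $P$ a solvable graded ideal of maximal rank. In the quotient,
every solvable graded ideal has rank zero and lies in $K$. By Step 1 their sum
is solvable. So $P$ has a largest solvable graded ideal $\cR$. The algebra
$Q=P/\cR$ has no nonzero solvable ideal at all, since the leading terms of such
an ideal would span a graded one.

The Baer radical of $Q$ is graded. By (\ref{ln}), one of its derived terms has
rank zero and so lies in $K$. This term is locally nilpotent, hence solvable by
Step 1. Thus the Baer radical is zero. By (C), $Q$ has no nonzero abelian
subideal, and therefore no nonzero solvable subideal.

An admissible subideal $J$ of rank zero acts nilpotently on $Q/T$. Some term
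$J^i$ of its lower central series thus lies in $K$. By Step 1 and the absence
of solvable subideals, $J^i$ is finite-dimensional and semisimple. Its
centralizer in $J$ is a nilpotent complement, so $J=J^i$. A perfect subideal is
an ideal. The sum $\g_0$ of all such $J$ has rank zero, and hence is itself
finite-dimensional and semisimple. We get $Q=\g_0\oplus Q'$, and every nonzero
admissible subideal of $Q'$ has positive rank.

If $Q'\ne0$, choose in it a nonzero admissible subideal of least rank. Steps 4
and 5 give a homomorphism to some $\cL_{(1)}^{\rm ext}$, whose kernel in $Q'$
has smaller rank. Repeat the construction inside this kernel, and continue.
After at most $N$ steps the common kernel in $Q'$ is zero. Each new $U$ lies in
the kernels of the earlier homomorphisms. The joint homomorphism is therefore
onto $\bigoplus\cL_{(i)}$ in high degrees. This completes the proof of our main
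result.

\begin{theorem}
The prolongation algebra $P$ of a scale-invariant system (\ref{sys}) has a
largest solvable ideal $\cR$, and
\[
P/\cR=\g_0\oplus Q',\qquad
Q'\subset\cL_{(1)}^{\rm ext}\oplus\dots\oplus\cL_{(r)}^{\rm ext},\qquad
0\le r\le N .
\]
Here $\g_0$ is finite-dimensional and semisimple (possibly zero), and the
$\cL_{(i)}$ are twisted loop algebras. The subalgebra $Q'$ is graded, is
bounded below, and coincides with $\cL_{(1)}\oplus\dots\oplus\cL_{(r)}$ in all
sufficiently high degrees. The components of $X$ and $Y$ in each
$\cL_{(i)}^{\rm ext}$ lie in $\cL_{(i)}$ and are not nilpotent.
\end{theorem}

Each summand gives a Lax pair $F,G$ with values in $\cL^{\rm ext}$. It is
non-isospectral if $\partial_\lambda$ occurs in it. This cannot happen if every
constant $u$ solves the system. Indeed, $[F,G]=0$ for constant $u$. Suppose the
vector-field part of $F$ is nonzero at some constant $u$. Commuting vector
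fields on the line are proportional, so $G-\eta F\in\cL$ for some $\eta\in\C$.
The equation $[F,G-\eta F]=0$ is then a Lax equation in the variable $\lambda$,
and the spectrum of $G-\eta F$ is independent of $\lambda$. But the leading
term of $G-\eta F$ is $Y$, which has positive degree and is not nilpotent. So
$F$ takes values in $\cL$, and by Theorem 1 all of $P$ maps into $\cL$.

Conversely, if $P/\cR$ is finite-dimensional, then $X$ has positive degree in
it, and so is nilpotent in every simple quotient of $P$. We arrive at the
following form of the prolongation test.

\begin{corollary}
Let (\ref{sys}) be scale-invariant, with $f(u,0,\dots,0)=0$. Then $P/\cR$ is
infinite-dimensional if and only if (\ref{zc}) has a solution whose
coefficients generate a finite-dimensional simple Lie algebra and for which
$F(0)$ is not nilpotent.
\end{corollary}

Scaling inserts a parameter into such a solution, and the spectrum of $F(0)$
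depends on it. The parameter therefore cannot be removed by a gauge
transformation which depends on $u,u_1,\dots$ and is regular at zero.

\section{Drinfeld--Sokolov System}

We now determine $P$ for (\ref{ds}), including its radical. The terms of
(\ref{zc}) containing second and third derivatives give $F_{uv}=0$ and
\[
G=-F_uu_2+2F_vv_2+\tfrac12F_{uu}u_1^2-F_{vv}v_1^2-[F,F_u]u_1+2[F,F_v]v_1
+G^0(u,v).
\]
The remaining terms give
\begin{gather*}
F_{uuu}=F_{vvv}=[F,F_{uu}]=[F,F_{vv}]=[F_u,F_v]=[F,G^0]=0,\\
G^0_u=6uF_u-[F,[F,F_u]],\qquad G^0_v=6F_u-6uF_v+2[F,[F,F_v]] .
\end{gather*}
Compatibility of the last two equations forces $F_{vv}=0$. So
$F=X+ua+vb+u^2\tau$. With $a_j=X^ja$ and $b_j=X^jb$, the relations are
\begin{equation}\label{rel}
\begin{gathered}
{}[X,Y]=[a,b]=[\tau,X]=[\tau,a]=[\tau,b]=0,\qquad [a,b_1]=2b-4\tau,\\
Ya=-a_3,\qquad Yb=2b_3+6a_1,\qquad Y\tau=3a_1-\tfrac32[a,a_2],\\
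[a_1,b_1]=[b,b_2]=[a,[a,a_1]]=[b,[b,b_1]]=0 .
\end{gathered}
\end{equation}
The elements $X,Y,a,b,\tau$ have degrees $1,3,-1,-3,-3$. In \cite{KY} the
quadratic coefficient $\tau$ was set equal to zero. We keep it, because it
turns out not to be central.

There are two graded solutions of (\ref{rel}) that we shall use. The first is
that of \cite{KY}, with $\lambda$ in place of their $\lambda^4$. In matrix
units it is
\begin{equation}\label{mat}
\begin{gathered}
X\mapsto\Lambda=E_{12}+2E_{23}+E_{34}+\tfrac\lambda2E_{41},\qquad
Y\mapsto-4\Lambda^3,\\
a\mapsto E_{21}+E_{43},\qquad b\mapsto-\tfrac12E_{41},\qquad \tau\mapsto0 .
\end{gathered}
\end{equation}
These matrices preserve the skew form $E_{14}-E_{23}+E_{32}-E_{41}$. The image
contains $a+b_2=E_{32}$, as well as $a_1={\rm diag}(1,-1,1,-1)$ and
$[\Lambda,E_{32}]=2(E_{22}-E_{33})$. The last two span a Cartan subalgebra of
$sp(4,\C)$, which separates $E_{12}+E_{34}$, $E_{23}$ and $\lambda E_{41}$ in
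$\Lambda$. So the image is $sp(4,\C)[\lambda]$.

The second solution maps $P$ onto the Heisenberg algebra $\mathfrak h_5$. This
has the basis $\bar X,\bar Y,\bar a,\bar\tau,z$, and its nonzero brackets are
\begin{equation}\label{heis}
[\bar X,\bar a]=z,\qquad [\bar Y,\bar\tau]=3z .
\end{equation}
The element $b$ goes to $2\bar\tau$, and the other generators go to their
barred counterparts. One image is perfect and the other is nilpotent. Together
they therefore give a surjection
\begin{equation}\label{sur}
P\longrightarrow sp(4,\C)[\lambda]\oplus\mathfrak h_5 .
\end{equation}

Let $P'$ be the subalgebra generated by $X,Y,a,\tau$. Setting $v=0$ shows that
it is a quotient of the prolongation algebra of the KdV equation. By van Eck's
theorem \cite{vE}, the latter is the direct sum of $sl(2,\C)[\mu]$ and a
five-dimensional nilpotent algebra. Now $P'$ maps onto $\mathfrak h_5$, and its
image under (\ref{mat}) is infinite-dimensional. Nonzero ideals of
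$sl(2,\C)[\mu]$ have finite codimension. Hence (\ref{sur}) is injective on
$P'$.

Under (\ref{mat}), the generators of $P'$ commute with $\Lambda^2$. No $b_j$
does so, since $[\Lambda^2,b_1]={\rm diag}(-1,1,1,-1)$ and $\Lambda$ is
semisimple over $\C(\lambda)$. So the graded map (\ref{sur}) is injective on
\[
P''=P'+\sum_{j\ge0}\C b_j .
\]

It remains to show that $P''=P$. This space contains $M$ and is stable under
$X,Y,\tau$. For the basis vectors $e_u,e_v$ we have
$\omega(k)e_u=-k^3e_u$ and $\omega(k)e_v=2k^3e_v+6ke_u$. Let $S_{uv}$ be
$S_{12}$ for $(e_1,e_2)=(e_u,e_v)$, and similarly for the other pairs. The
coefficients of $S_{uu}$ lie in $P'$. Thus (\ref{S}) gives
\[
\bigl((k-X)^3+2k^3-Y\bigr)S_{uv}\equiv0\pmod{P''} .
\]
The operator is invertible, so $[a,b_j]\in P''$, and $P''$ is a module over
$P'$. By Theorem 1, $P/P''$ is spanned by the elements $X^i[b,b_j]$.

Suppose that $s=[b,b_j]\notin P''$, with $j$ minimal. All elements of smaller
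degree lie in $P''$. Hence $[b_i,b_{j-i}]\equiv(-1)^is$, and $j$ is odd. Also
$[a,s]\equiv0$. The leading coefficient of
\[
\bigl(2(X-k)^3+2k^3-Y\bigr)S_{vv}\equiv0\pmod{P''}
\]
gives $Xs\equiv0$. It follows that $[a_1,s]\equiv0$.

On the other hand, $[a_1,b]=-2b+4\tau$ by (\ref{rel}), and
$[a_1,b_j]\in\eta b_j+P'$ for some $\eta\in\C$. Under (\ref{mat}), $a_1$
commutes with all elements of even degree, including $b_j$. Commuting with
$\Lambda^2$ shows that $\eta=0$. Therefore $[a_1,s]\equiv-2s$. This
contradiction proves the following.

\begin{theorem}
The prolongation algebra of (\ref{ds}) is isomorphic, through (\ref{mat}) and
(\ref{heis}), to $sp(4,\C)[\lambda]\oplus\mathfrak h_5$.
\end{theorem}

In particular, every finite-dimensional simple quotient is $sp(4,\C)$ and is
obtained from (\ref{mat}) by fixing $\lambda$.

The pair (\ref{mat}) also shows that the vector fields in Theorem 2 are needed.
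It depends on $\lambda$ and on the undifferentiated $v$ only through
$\lambda-v$. Replace $v_1,v_2$ by $v_1+w$, $v_2+w_1$ in $G$. Then add
$w\partial_\lambda$ to $F$ and $w_2\partial_\lambda$ to $G$. The result solves
(\ref{zc}) for the scale-invariant system
\[
u_t=-u_3+6uu_1+6(v_1+w),\qquad v_t=2v_3+w_2-6u(v_1+w),\qquad w_t=w_3 .
\]

\section{Conclusion}

The appearance of loop algebras in the prolongation method follows from two
properties of the equation, an invertible leading matrix and a scaling symmetry
with positive weights. The first alone limits the growth of the algebra. With
both, an algebra which is infinite-dimensional modulo its solvable radical
always yields a Lax pair of affine type. For the Drinfeld--Sokolov system the
algebra is infinite-dimensional, which answers the question left open in
\cite{KY}. All its Wahlquist--Estabrook pseudopotentials, and hence all
B\"acklund transformations built from them, come from actions of
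$sp(4,\C)[\lambda]\oplus\mathfrak h_5$.

We have kept the classical ansatz, in which $F$ contains no derivatives of $u$.
Theorem 2 also leaves out systems without scaling symmetry, for which curves of
positive genus occur \cite{RM,ILMT}. Theorem 1 does not require scaling, and it
may serve as a starting point for that case.

\end{document}
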